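\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\fin}{\mathrm{FIN}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\varep}{\varepsilon}
\newcommand{\res}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Block sequences and products of finite sets]{Ramsey theory of infinite block sequences parametrized by products of finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
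We prove that the infinite-dimensional form of Gowers' $\fin_k$ theorem can be parametrized by an infinite product of finite sets, which may carry arbitrary submeasures. This strengthens Kawach's parametrization by sequences of perfect sets. Under a monotonicity assumption we determine exactly how fast the finite sets must grow. The answer is independent of $k$, and it is triple exponential when two points are kept in each coordinate. We deduce parametrized forms of the $\fin_{\pm k}$ theorem and of Gowers' $c_0$ theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fin_k$ be the set of finitely supported maps $\omega\to\{0,\dots,k\}$ which take the value $k$. Gowers \cite{G} proved that every finite colouring of $\fin_k$ is constant on the combinatorial span $[B]_k$ of some infinite block sequence $B$; the case $k=1$ is Hindman's theorem \cite{H}. Milliken \cite{M}, for $k=1$, and Todorcevic \cite{T}, in general, extended this to Souslin measurable colourings of the space $\fin_k^{[\infty]}$ of infinite block sequences. The monochromatic set is then the set $[B]_k^{[\infty]}$ of infinite block subsequences of $B$.

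A parametrized Ramsey theorem treats a definable family of colourings and finds one homogeneous object for many parameters at once. Todorcevic \cite[Theorem 5.45]{T} parametrized Milliken's theorem by sequences of perfect sets, and Zheng \cite{Z1,Z2} studied such parametrizations relative to ultrafilters and in other Ramsey spaces. Calder\'on, Di Prisco and Mijares \cite{CDM} treated $\fin_k$ with one perfect set, relative to a semiselective coideal. Our starting point is the following result of Kawach \cite{Ka}.

\begin{thm}[Kawach]\label{kawach}
Every finite Souslin measurable colouring of $\fin_k^{[\infty]}\times(2^\omega)^\omega$ is constant on a set $[B]_k^{[\infty]}\times\prod_{j<\omega}P_j$ with each $P_j\subseteq 2^\omega$ non-empty and perfect.
\end{thm}

A more demanding parameter space is a product $\prod_i n_i$ of finite sets, in which one looks for a subproduct $\prod_i H_i$ with prescribed sizes $|H_i|=m_i\ge2$. A theorem of this kind implies the corresponding theorem for perfect sets. Indeed, split $\omega$ into infinite sets $I_j$, $j<\omega$. Then $\prod_{i\in I_j}n_i$ is homeomorphic to $2^\omega$, and $\prod_{i\in I_j}H_i$ is a perfect subset of it.

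Di Prisco, Llopis and Todorcevic \cite{DLT1,DLT2} proved partition theorems for such products, including a parametrized Galvin--Prikry theorem, and Di Prisco and Todorcevic \cite{DT} extended them to Souslin measurable colourings. Shelah and Zapletal \cite{SZ} replaced cardinality by submeasures. Todorcevic and Tyros \cite{TT} proved a density version of the underlying pigeonhole principle, with $n_i$ bounded by a tower of exponentials of height linear in $i$. The Ramsey-theoretic factor in these results is $\omega$ or $[\omega]^\omega$. We know of no earlier version for Hindman's theorem, at any rate of growth.

We prove such a theorem for every $\fin_k^{[\infty]}$. A \emph{submeasure} on a finite set $Y$ will mean a monotone subadditive function $\mu$ on its subsets with $\mu(\emptyset)=0$ and $\mu(Y)=1$.

\begin{thm}\label{main}
Let $Y_n$, $n<\omega$, be non-empty finite sets with submeasures $\mu_n$. There are positive integers $d_n$, where $d_0=1$ and $d_n$ depends only on $|Y_0|,\dots,|Y_{n-1}|$, with the following property. For all $k\ge1$, $r\ge2$, $B_0\in\fin_k^{[\infty]}$ and every Souslin measurable
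$$c:\fin_k^{[\infty]}\times\prod_{n<\omega}Y_n\to r$$
there are $B\in[B_0]_k^{[\infty]}$ and $J_n\subseteq Y_n$ with $\mu_n(J_n)\ge r^{-d_n}$ such that $c$ is constant on $[B]_k^{[\infty]}\times\prod_nJ_n$.

If all the $\mu_n$ are measures, then for $n\ge1$ one can take $d_n=C_n|Y_{n-1}|$, where $C_n$ depends only on $|Y_0|,\dots,|Y_{n-2}|$.
\end{thm}

The linear dependence on $|Y_{n-1}|$ leads to the optimal rate of growth. Throughout, $\log$ has base $2$.

\begin{thm}\label{sharp}
Let $k\ge1$ and $r\ge2$. Let $2\le m_0\le m_1\le\cdots$ and $\log(4r)\le\lambda_0\le\lambda_1\le\cdots$ be integers, and put
$$M_i=\prod_{j<i}m_j,\qquad n_i=m_i2^{\lambda_iM_i}.$$
The following are equivalent.
\begin{enumerate}[(a)]
\item Every Souslin measurable $c:\fin_k^{[\infty]}\times\prod_in_i\to r$ is constant on some $[B]_k^{[\infty]}\times\prod_iH_i$ with $H_i\subseteq n_i$ and $|H_i|=m_i$ for all $i$.
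\item $\sup_i\,(\log\lambda_{i+1})/M_i=\infty$.
\end{enumerate}
If (b) fails, there is even a continuous $3$-colouring of $\fin_k\times\prod_in_i$ which is not constant on any $[B]_k\times\prod_iH_i$ with $|H_i|=m_i$ for all $i$.
\end{thm}

When all $m_i=2$, condition (b) says that $\limsup_i2^{-i}\log\log n_i=\infty$. For comparison, a constant sequence $(\lambda_i)$ is enough for continuous colourings of $\prod_in_i$ alone, by Lemma \ref{erdos}.

The proof of Theorem \ref{kawach} uses idempotent ultrafilters and codes the parameter by the letters of a Hales--Jewett word. That coding freezes the parameter outside the variable positions, whereas we need to keep many values in every coordinate. We use instead an exhaustion argument in the spirit of Baumgartner's proof of Hindman's theorem \cite{B}, which was recently adapted to the unparametrized $\fin_k$ theorem in \cite{Comb}. To control the loss in each coordinate we use conditions modelled on creature forcing with halving, as in \cite{SZ}. No knowledge of forcing is needed.

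Section 2 sets up these conditions. Section 3 proves the parametrized pigeonhole principle, which is the main step, and Section 4 derives Theorem \ref{main} from it. Theorem \ref{sharp} is proved in Section 5. Section 6 treats $\fin_{\pm k}$ and oscillation stability in $c_0$.

\section{Preliminaries}

An integer $n\ge0$ also stands for the set $\{0,\dots,n-1\}$. The \emph{Souslin measurable} subsets of a space form the least field which contains the open sets and is closed under the Souslin operation. A finite colouring is Souslin measurable if its colour classes are. The space $\fin_k^{[\infty]}$ has the topology inherited from the countable power of the discrete set $\fin_k$.

\subsection{Block sequences}

Let $\fin_{\le k}$ consist of all finitely supported maps $\omega\to\{0,\dots,k\}$, including $0$. Write $t<u$ if every point of $\supp t$ precedes every point of $\supp u$; this holds vacuously if $t$ or $u$ is $0$. The tetris operation is $(Tt)(n)=\max\{t(n)-1,0\}$. A \emph{block sequence} is a $<$-increasing sequence in $\fin_k$.

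For a block sequence $B=(b_i)$, let $\spn B$ be the set of finite sums $\sum_iT^{j_i}b_i$, including $0$, and let $[B]_j$ consist of the members of $\spn B$ with maximum value $j$. A non-zero $T^jb_i$ is non-zero wherever $b_i$ equals $k$. Hence, if $t<u$ lie in $\spn B$, the terms of $B$ used in $t$ precede those used in $u$.

Put $B/j=(b_i)_{i\ge j}$. Write $A\le B$ if all terms of $A$ lie in $[B]_k$, and $A\le^*B$ if $A/j\le B$ for some $j$. Thus $[B]_k^{[\infty]}$ is the set of infinite $A\le B$. By diagonalization, every countable $\le^*$-decreasing chain in $\fin_k^{[\infty]}$ has a lower bound. For a finite block sequence $\sigma$, let $[\sigma,B]$ be the set of infinite block sequences $\sigma\cat A$ with $A\le B$. A statement holds \emph{for far $u\in[B]_i$} if, for some $j$, it holds for all $u\in[B/j]_i$.

\begin{lem}[Thinning]\label{thin}
Let $B\in\fin_k^{[\infty]}$, and let $j(\xi)<\omega$ be given whenever $\xi$ is an element of $\fin_{\le k}$ or a finite block sequence. Then $B$ has an infinite subsequence $B'$ such that:
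\begin{enumerate}[(a)]
\item if $t<u$ lie in $\spn{B'}$, then $u\in\spn{B/j(t)}$;
\item if $A\in\fin_k^{[\infty]}$, $A/n\le B'$ and $m>n$, then $A/m\le B/j(A\res m)$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $b_0'$ in $B/j(0)$. Take $b'_{i+1}>b_i'$ lying in $B/j(\xi)$ for each of the finitely many $\xi$ supported in $[0,\max\supp b_i']$.
\end{proof}

\subsection{Conditions}

Fix $(Y_n,\mu_n)$ as in Theorem \ref{main}. Put $Y=\prod_nY_n$, $Y_{<n}=\prod_{i<n}Y_i$ and $N_n=|Y_{<n}|$; we use similar notation for other products. By compactness, a continuous map from $Y$ to a finite set depends on finitely many coordinates. Let $K_0=1$ and define recursively
$$\Gamma_n=N_nK_n^n,\qquad \eta_n=2^{-\Gamma_n-1}/N_n,\qquad K_{n+1}=4^{\Gamma_n}W_n.$$
Here $W_n=2^{|Y_n|}$ for the first assertion of Theorem \ref{main}, and $W_n=2/\eta_n$ for the assertion about measures. In both cases $\Gamma_n$ depends only on $|Y_0|,\dots,|Y_{n-1}|$. In the second case $K_n$ depends only on $|Y_0|,\dots,|Y_{n-2}|$. Note that $K_{n+1}\ge2K_n$ and $\Gamma_n\ge nN_n$. The role of $W_n$ is explained by the next lemma.

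\begin{lem}\label{pack}
Let $S\subseteq Y_n$ with $\mu_n(S)>0$, let $\nu=\mu_n/\mu_n(S)$, and let $\eta_n\le\varep\le1$. If $S_1,\dots,S_m\subseteq S$ satisfy $\nu(S_i)\ge\varep$ and $\nu(S_i\cap S_j)<\varep^2/2$ for $i\ne j$, then $m\le W_n$.
\end{lem}
\begin{proof}
The sets are distinct, so $m\le2^{|Y_n|}$. If $\nu$ is a measure, put $\alpha=\sum_i\nu(S_i)\ge m\varep$. The Cauchy--Schwarz inequality for $\sum_i1_{S_i}$ on $S$ gives $\alpha^2\le\alpha+m^2\varep^2/2\le\alpha+\alpha^2/2$. So $\alpha\le2$ and $m\le2/\eta_n$.
\end{proof}

A \emph{box} is a set $J=\prod_nJ_n\subseteq Y$ with all $\mu_n(J_n)>0$. Its \emph{cost} $\gamma(J)$ is the sequence $\gamma_n(J)=-\log\mu_n(J_n)$. Sequences of reals are compared termwise.

\begin{lem}\label{read}
Let $J$ be a box, let $h_1,\dots,h_j:J\to r$ be continuous, and let $\ell_1,\dots,\ell_j<\omega$. Put $j_n=|\{i:\ell_i\le n\}|$. There is a box $I\subseteq J$ such that each $h_i\res I$ depends only on the first $\ell_i$ coordinates and $\gamma_n(I)\le\gamma_n(J)+j_nN_n\log r$ for all $n$.
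\end{lem}
\begin{proof}
Suppose all $h_i$ depend only on the first $L$ coordinates, and put $I_n=J_n$ for $n\ge L$. For $n=L-1,\dots,0$ in turn, fix $y\in I_{>n}$ and classify the points $v\in J_n$ by the values $h_i(w,v,y)$, where $w\in J_{<n}$ and $\ell_i\le n$. There are at most $r^{j_nN_n}$ classes; let $I_n$ be one of largest submeasure. By downward induction, if $\ell_i\le n$ then $h_i$ depends only on the first $n$ coordinates on $J_{<n}\times I_{\ge n}$.
\end{proof}

A \emph{pair} $(B,J)$ consists of $B\in\fin_k^{[\infty]}$ and a box $J$. It \emph{refines} $(B',J')$ if $B\le^*B'$ and $J\subseteq J'$. Since the $Y_n$ are finite, a countable decreasing chain of pairs has a lower bound whose box is the intersection of the boxes in the chain.

\begin{defi}
A \emph{budget} is a sequence $\beta$ of non-negative reals such that $\beta_n/(N_nK_n^d)\to\infty$ for every $d<\omega$. A \emph{condition} is a triple $p=(B^p,J^p,\theta^p)$ such that $(B^p,J^p)$ is a pair, $\theta^p\le\Gamma$, and the \emph{slack} $\theta^p-\gamma(J^p)$ is a budget. We write $q\le p$ if the pair of $q$ refines that of $p$ and $\theta^q\le\theta^p$.
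\end{defi}

The sequence $\Gamma$ is a budget, and a budget remains one after multiplication by a positive constant or termwise division by $(K_n)$. Call $\ell\ge1$ \emph{large for $p$} if the slack of $p$ is at least $2nN_n$ at each $n\ge\ell$. This holds for all sufficiently large $\ell$. In that case we may shrink $J^p$, raising its cost by at most $nN_n$ at each $n\ge\ell$ and not at all below $\ell$, and obtain a condition below $p$ with the same $B^p$ and $\theta^p$. We call this a \emph{cheap shrinking}.

Notions defined for pairs are applied to conditions by ignoring $\theta$. A property of pairs is \emph{hereditary} if it passes to refinements. It is \emph{dense below $p$} if for every $q\le p$ some $q'\le q$ has it, and \emph{dense} if this holds for every $p$.

\begin{lem}[Fusion]\label{fusion}
If countably many hereditary properties are each dense below $p$, then so is their conjunction.
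\end{lem}
\begin{proof}
Let $q\le p$ have slack $\beta$ and pair $(B^0,J^0)$. Given $(B^j,J^j)$, let $(B^{j+1},J^{j+1})$ be the pair of a condition below $(B^j,J^j,\gamma(J^j)+2^{-j-2}\beta)\le q$ which has the $j$th property. These pairs have a lower bound $(B,J)$ with $\gamma(J)\le\gamma(J^0)+\beta/2$, and $(B,J,\theta^q)\le q$ is as required.
\end{proof}

\begin{lem}[Stabilization]\label{stab}
For each $n$ let $\phi_n$ map pairs to $\{0,\dots,K_n\}$. Suppose that $\phi_n(B,J)$ depends only on $B$ and $J_{\ge n}$, and does not increase under refinement. Then for every $p$ there is $p^*\le p$ such that $\phi_n(q)=\phi_n(p^*)$ for all $q\le p^*$ and all $n$.
\end{lem}
\begin{proof}
Let $\beta$ be the slack of $p$, and let $\delta$ be the budget $\delta_n=\beta_n/(2K_n)$. Call a refinement $(B,J)$ of the pair of $p$ \emph{admissible} if
$$\gamma_n(J)\le\gamma_n(J^p)+\delta_n\sum_{i\le n}\big(\phi_i(p)-\phi_i(B,J)\big)\quad\text{for all }n.$$
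The pair of $p$ is admissible, and countable decreasing chains of admissible pairs have admissible lower bounds. Since $1+\sum_{i\le n}K_i\le2K_n$, each admissible pair gives a condition $(B,J,\gamma(J)+\delta)\le p$.

If this condition cannot serve as $p^*$, there are $q$ below it and $n$ with $\phi_n(q)<\phi_n(B,J)$. Then $(B^q,J_{<n}\times J^q_{\ge n})$ is an admissible refinement of $(B,J)$ with a smaller value of $\phi_n$. If this always happened, we could build a decreasing $\omega_1$-sequence of pairs in which some $\phi_n$ drops at every successor step. But each $\phi_n$ can drop only finitely often.
\end{proof}

\section{A parametrized $\fin_k$ theorem}

An \emph{array} is a family $f=(f_t)_{t\in\fin_{\le k}}$ of continuous maps $Y\to2$.

\begin{thm}\label{pigeon}
For every array $f$ and condition $p$ there are $q\le p$ and a continuous $h:Y\to2$ such that $f_s=h$ on $J^q$ for all $s\in[B^q]_k$.
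\end{thm}

The proof is by induction on $k$. For the rest of the section we fix $k$, and if $k>1$ we assume the theorem for $k-1$. We also fix an enumeration $t_1,t_2,\dots$ of $\fin_{\le k}$.

\begin{lem}\label{lower}
For every array $f$ and condition $p$ there are $q\le p$ and an array $f'$ such that, for each $t$, the following hold on $J^q$:
\begin{enumerate}[(a)]
\item $f_{t+u}=f'_t$ for far $u\in[B^q]_{k-1}$;
\item $f'_{t+u}=f'_t$ for each $j<k$ and far $u\in[B^q]_j$.
\end{enumerate}
\end{lem}
\begin{proof}
If $k=1$ then $u=0$, and we take $f'=f$. Let $k>1$. For any $B$ we have $[B]_{k-1}=[TB]_{k-1}$, and every block subsequence of $TB$ has the form $TA$ with $A\le B$. Apply the inductive hypothesis to conditions $(TB,J,\theta)$ and the array $u\mapsto f_{t+u}$, defined arbitrarily unless $t<u$. It shows that the following hereditary property is dense: there is a continuous $f'_t$ with $f_{t+u}=f'_t$ on $J$ for far $u\in[B]_{k-1}$. Fusion over $t$ gives (a).

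For (b), take a far $u\in[B^q]_j$ and then a sufficiently far $u'\in[B^q]_{k-1}$. Since $u+u'\in[B^q]_{k-1}$, part (a) gives $f'_{t+u}=f_{t+u+u'}=f'_t$.
\end{proof}

\begin{defi}
An array $z$ is a \emph{$p$-limit of $f$ along} a box $J$ if, for every finite $F\subseteq\fin_{\le k}$ and every $n$, there are $s\in[B^p/n]_k$ above all members of $F$ and a box $I\subseteq J^p$ such that
$$\gamma(I)\le\theta^p,\qquad J_{\le n}\subseteq I_{\le n},\qquad f_{t+s}=z_t\text{ on $I$ for all }t\in F.$$
\end{defi}

This property is preserved when $J$ is shrunk, and when $p$ is replaced by any $p'\ge p$.

\begin{lem}\label{limit}
For every array $f$ and condition $p$ there are $q\le p$ and a $p$-limit $z$ of $f$ along $J^q$ such that $z_{t+u}=z_t$ on $J^q$ for each $t$, each $j<k$ and far $u\in[B^q]_j$.
\end{lem}
\begin{proof}
Let $\ell$ be large for $p$, and put $\ell_i=\max\{\ell,i\}$. For each $j$ choose a term $s_j$ of $B^p/j$ above $t_1,\dots,t_j$. Lemma \ref{read} gives a cheap shrinking $I^j$ of $J^p$ on which $f_{t_i+s_j}$ depends only on the first $\ell_i$ coordinates, for each $i\le j$. Along a subsequence of the $j$, each $I^j_n$ is eventually equal to some set $J_n$, and for each $i$ the map on $J_{<\ell_i}$ induced by $f_{t_i+s_j}\res I^j$ is eventually the same. Extend this map to a function $z^0_{t_i}$ of the first $\ell_i$ coordinates of $Y$. Then $z^0$ is a $p$-limit of $f$ along $J$, and $(B^p,J,\theta^p)\le p$.

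Apply Lemma \ref{lower} to $z^0$ and this condition, obtaining $q$ and $z=(z^0)'$. It remains to check that $z$ is a $p$-limit along $J^q$. Given a non-empty $F$ and $n$, choose $u\in[B^p/n]_{k-1}$ above $F$ such that $z^0_{t+u}=z_t$ on $J^q$ for $t\in F$. Take $m\ge n$ such that all these functions depend only on the first $m$ coordinates. Let $s$ and $I$ witness the limit property of $z^0$ for $F+u$ and $m$. Then $u+s$ and $J^q_{\le m}\times I_{>m}$ are witnesses for $z$, $F$ and $n$.
\end{proof}

The boxes $I$ in the definition of a limit vary with $s$. The next lemma replaces them by a single box, and does so inside any further refinement.

\begin{lem}\label{persist}
For every array $f$ and condition $p$ there is $p^*\le p$ with the following property. If $q\le p^*$ and $z$ is a $p^*$-limit of $f$ along $J^q$, then there is $q'\le p$ such that $B^{q'}=(s_i)\le B^q$, $J^{q'}\subseteq J^q$, and
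$$f_{t+s_i}=z_t\quad\text{on }J^{q'}$$
whenever $t=0$, or $i>0$ and $\supp t\subseteq[0,\max\supp s_{i-1}]$.
\end{lem}

Note that $q'$ is only claimed to lie below $p$: its cost may exceed $\theta^{p^*}$.

\begin{proof}
Let $\beta$ be the slack of $p$. Put $\nu_n=\mu_n/\mu_n(J_n^p)$ and $\varep_n=2^{-\beta_n/4}\ge\eta_n$. A \emph{pattern of level $n$} is a partial map $\pi$ from $\{t_1,\dots,t_n\}\times Y_{<n}$ to $2$. For such a pattern, let $\cS_\pi(B,J)$ consist of the sets $S\subseteq J_n^p$ with $\nu_n(S)\ge\varep_n$ for which the following holds. For every $j$ there are $s\in[B/j]_k$ above $t_1,\dots,t_n$ and sets $I_m\subseteq J_m$ $(m>n)$ with $\nu_m(I_m)\ge\varep_m$, such that
$$f_{t+s}(w,v,y)=\pi(t,w)\quad\text{for all }(t,w)\in\operatorname{dom}\pi,\ v\in S,\ y\in I_{>n}.$$
This family depends only on $B$ and $J_{>n}$, and it shrinks under refinement.

Let $\phi_\pi(B,J)$ be the largest size of a subfamily of $\cS_\pi(B,J)$ whose pairwise intersections have $\nu_n$-value less than $\varep_n^2/2$. Put $\phi_0=0$, and let $\phi_{n+1}$ be the sum of the $\phi_\pi$ over all patterns of level $n$. By Lemma \ref{pack}, $\phi_{n+1}\le3^{nN_n}W_n\le K_{n+1}$. Lemma \ref{stab} therefore gives
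$$p^*\le(B^p,J^p,\gamma(J^p)+\beta/4)$$
below which every $\phi_n$, and hence every $\phi_\pi$, is constant.

Let $q$ and $z$ be as in the statement. We choose $s_i$, levels $l_0<l_1<\cdots$, and sets $S_i$ and $I^i_m$ $(m>l_i)$ by recursion. At stage $i$ let $F_i$ be the finite set of $t$ for which the displayed identity of the lemma is required. Take $n=l_i$ larger than the earlier levels and so large that:
\begin{itemize}
\item $\beta_n\ge4$ and $F_i\subseteq\{t_1,\dots,t_n\}$;
\item the functions $z_t$ $(t\in F_i)$ and $f_{t+s_j}$ $(j<i,\ t\in F_j)$ depend only on the first $n$ coordinates.
\end{itemize}
Let $\pi$ be the pattern induced by $z$ on $F_i\times J^q_{<n}$. Since $z$ is a $p^*$-limit along $J^q$, we have $J^q_n\in\cS_\pi(p^*)$. It follows that some $S_i\in\cS_\pi(q)$ satisfies
$$\nu_n(S_i\cap J_n^q)\ge\varep_n^2/2\ge2^{-3\beta_n/4}.$$
Otherwise we could add $J_n^q$ to a subfamily of $\cS_\pi(q)$ realizing $\phi_\pi(q)$, and obtain $\phi_\pi(p^*)>\phi_\pi(q)$. Let $s_i\in[B^q]_k$ and $(I^i_m)_{m>n}$ witness $S_i\in\cS_\pi(q)$, with $s_i$ above the earlier $s_j$.

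Define a box $J\subseteq J^q$ by
$$J_m=\begin{cases}J^q_m&\text{if }m<l_0,\\ S_i\cap J^q_m&\text{if }m=l_i,\\ I^i_m&\text{if }l_i<m<l_{i+1}.\end{cases}$$
Then $\gamma(J)\le\gamma(J^p)+3\beta/4$, so $q'=((s_i),J,\theta^p)$ is a condition below $p$. For $t\in F_i$ we have $f_{t+s_i}=z_t$ on $J^q_{<l_i}\times S_i\times I^i_{>l_i}$. Both sides depend only on the first $l_{i+1}$ coordinates, so the identity holds on $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pigeon}]
Let $p_0\le p$ and $f'$ be given by Lemma \ref{lower}. Apply Lemma \ref{persist} to $f'$ three times, putting $p_1=p_0^*$, $p_2=p_1^*$ and $p_3=p_2^*$. Lemma \ref{limit} gives $q\le p_3$ and a $p_3$-limit $z$ of $f'$ along $J^q$. Then $z$ is also a $p_2$-limit and a $p_1$-limit of $f'$ along every box contained in $J^q$. After thinning $B^q$, we may assume that on $J^q$, for all $t<u$ in $\spn{B^q}$,
\begin{align}
f'_{t+u}=f'_t\ \text{ and }\ z_{t+u}&=z_t&&\text{if }u\notin\fin_k,\label{inv}\\
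f_{t+u}&=f'_t&&\text{if }u\in[B^q]_{k-1}.\label{back}
\end{align}

\emph{Step 1: expressing $f'$ in terms of $z$.} The defining property of $p_3$ gives $q_2\le p_2$ with $J^{q_2}\subseteq J^q$ and block sequence $S=(s_i)\le B^q$. Each $s\in[S]_k$ can be written uniquely as $s=s^-+s_i+u$, where $s^-<s_i<u$ lie in $\spn S$ and $u\notin\fin_k$. By \eqref{inv} and Lemma \ref{persist}, on $J^{q_2}$ we have
\begin{equation}\label{express}
f'_{t+s}=f'_{t+s^-+s_i}=z_{t+s^-}\qquad\text{whenever }t\in\spn S\text{ and }t<s.
\end{equation}

\emph{Step 2: making $z$ constant.} Let $D=(s_{2i}+s_{2i+1})_i$, and note that $s^-\in[S]_k$ for every $s\in[D]_k$. Apply the defining property of $p_2$ to $(D,J^{q_2},\theta^{q_2})\le p_2$. This gives $q_1\le p_1$ with $J^{q_1}\subseteq J^{q_2}$ and block sequence $(e_i)\le D$. Then $E=(e_i^-)_i$ is a block subsequence of $S$. For $t\in\spn{e_0^-,\dots,e_{i-1}^-}$, equation \eqref{express} and Lemma \ref{persist} give
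$$z_{t+e_i^-}=f'_{t+e_i}=z_t\quad\text{on }J^{q_1}.$$
By \eqref{inv}, also $z_{t+T^je_i^-}=z_t$ there for $j\ge1$. Induction on the number of summands shows that $z_t=z_0$ on $J^{q_1}$ for all $t\in\spn E$.

\emph{Step 3: returning to $f$.} Apply the defining property of $p_1$ to $(E,J^{q_1},\theta^{q_1})\le p_1$. This gives $q_0\le p_0$ with $J^{q_0}\subseteq J^{q_1}$ and block sequence $G=(g_i)\le E$. The computation \eqref{express}, with $G$ in place of $S$ and $t=0$, shows that $f'_s=z_0$ on $J^{q_0}$ for all $s\in[G]_k$. Finally let $B=(g_{2i}+Tg_{2i+1})_i$. Every $s\in[B]_k$ has the form $t+u$ with $t\in[G]_k$, $u\in[G]_{k-1}$ and $t<u$. By \eqref{back}, $f_s=f'_t=z_0$ on $J^{q_0}$. So $(B,J^{q_0},\theta^{q_0})\le p$ and $h=z_0$ are as required.
\end{proof}

\section{A Milliken--Todorcevic theorem for products of finite sets}

We pass to Souslin measurable sets by the classical method of envelopes, which goes back to Marczewski; compare \cite[Chapter 4]{T}. In this section $\X,\D,\E$ denote subsets of $\fin_k^{[\infty]}\times Y$, and $\sigma$ ranges over finite block sequences. For a condition $p$ put $\cR(p)=\{A\in\fin_k^{[\infty]}:A\le^*B^p\}\times J^p$.

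\begin{defi}
Let $(B,J)$ be a pair. A clopen $U\subseteq Y$ \emph{covers $\X$ at $\sigma$} for $(B,J)$ if there is $j$ such that, for all $A\in[\sigma,B/j]$ and $x\in J$,
$$(A,x)\in\X\implies x\in U.$$
The pair \emph{decides} $\X$ if for every $\sigma$ there are a clopen set $U$ and $j$ for which this implication is an equivalence. We call $\X$ \emph{Ramsey} if deciding $\X$ is dense.
\end{defi}

Covering and deciding are hereditary. Whether $p$ decides $\X$ depends only on $\X\cap\cR(p)$. The sets decided by $p$ form a field, and this field contains every basic open set $\{A:A\text{ extends }\sigma\}\times U$ with $U$ clopen.

\begin{lem}\label{cover}
Let sets $\X_e$, finite block sequences $\sigma_e$ $(e<\omega)$ and a condition $p$ be given. There are $q\le p$ and clopen sets $O_e$ such that:
\begin{enumerate}[(a)]
\item $O_e$ covers $\X_e$ at $\sigma_e$ for $q$;
\item if $U$ covers $\X_e$ at $\sigma_e$ for some $q'\le q$, then $O_e\cap J^{q''}\subseteq U$ for some $q''\le q'$.
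\end{enumerate}
\end{lem}
\begin{proof}
Let $Z_n^e(B,J)$ be the set of $w\in Y_{<n}$ such that $\X_e$ is disjoint from $[\sigma_e,B/j]\times(\{w\}\times J_{\ge n})$ for some $j$. This set grows under refinement. For $S\subseteq Y_n$ let $\kappa_n(S)$ be the largest number of disjoint subsets of $S$ of submeasure at least $\eta_n$. By Lemma \ref{pack}, $\kappa_n(S)\le W_n$. Put $\phi_0=0$ and
$$\phi_{n+1}(B,J)=\sum_{e<n}\ \sum_{w\in Y_{<n}}\Big(W_n-\kappa_n\big(\{v:(w,v)\in Z^e_{n+1}(B,J)\}\big)\Big)\le K_{n+1}.$$
Let $p^*\le p$ be given by Lemma \ref{stab}, and write $Z_n^e=Z_n^e(p^*)$.

For $q\le p^*$ and $e<n$, let $V_n^e(q)\subseteq Y_n$ be the set of last coordinates of members of $Z^e_{n+1}(q)\setminus Z^e_{n+1}$. Each summand of $\phi_{n+1}$ is constant below $p^*$, so the section of this difference over any $w\in Y_{<n}$ has submeasure less than $\eta_n$. Hence
$$\mu_n(V_n^e(q))\le N_n\eta_n=2^{-\Gamma_n-1}\le\mu_n(J_n^q)/2.$$
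Thus deleting $V_n^e(q)$ from $J_n^q$ raises the cost at $n$ by at most $1$.

Fix $e$. We claim that the following hereditary property is dense below $p^*$: there is $\ell_e$ such that, for each $x\in J$, the truth value of $x\res n\in Z_n^e$ is the same for all $n\ge\ell_e$. Any condition below $p^*$ has a cheap shrinking $q$ such that, for all large $n$, the set
$$Z_n'=\{w\in Y_{<n}:(w,v)\in Z_{n+1}^e\}$$
does not depend on $v\in J_n^q$. By the definitions, $Z_n^e\subseteq Z_n'\subseteq Z_n^e(q)$. A second cheap shrinking deletes $V_n^e(q)$ from $J^q_n$ for all large $n$. Beyond some fixed level, every $x$ in the resulting box satisfies
$$x\res(n+1)\in Z_{n+1}^e\iff x\res n\in Z_n'\iff x\res n\in Z_n^e.$$
This proves the claim.

By fusion, some $q\le p^*$ has the property for all $e$. Put $O_e=\{x:x\res\ell_e\notin Z^e_{\ell_e}\}$; then (a) holds. For (b), take $n>e,\ell_e$ large for $q'$ and such that $U$ depends only on the first $n$ coordinates. Obtain $q''$ by deleting $V_n^e(q')$ from $J_n^{q'}$. If $x\in J^{q''}\setminus U$, then $x\res(n+1)$ lies in $Z^e_{n+1}(q')$, and hence in $Z^e_{n+1}$. Therefore $x\notin O_e$.
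\end{proof}

\begin{lem}\label{envelope}
Given sets $\X_i$ $(i<\omega)$ and a condition $p$, there are $q\le p$ and sets $\E_i\supseteq\X_i$ decided by $q$ with the following property. If $q'\le q$ decides a set $\D\supseteq\X_i$, then $\E_i\cap\cR(q'')\subseteq\D$ for some $q''\le q'$.
\end{lem}
\begin{proof}
Apply Lemma \ref{cover} to all the $(\X_i,\sigma)$, obtaining $q_0\le p$ and sets $O_{i,\sigma}$. Put
$$\E_i=\X_i\cup\{(A,x):x\in O_{i,A\res m}\text{ for all large }m\}.$$
Fix $i$ and drop it from the notation. We show that deciding $\E$ is dense below $q_0$; fusion over $i$ then gives $q$.

By Theorem \ref{pigeon} and fusion, below any condition under $q_0$ we can find $q_1$ and clopen sets $U_\sigma$ such that $O_{\sigma\cat s}$ agrees with $U_\sigma$ on $J^{q_1}$ for far $s\in[B^{q_1}]_k$. Thin $B^{q_1}$ by Lemma \ref{thin}(b), using the integers which witness that $O_\sigma$ covers $\X$ at $\sigma$. After this thinning:
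\begin{enumerate}[(i)]
\item $U_\sigma$ covers $\X$ at $\sigma$ for $q_1$;
\item if $(A,x)\in\X\cap\cR(q_1)$, then $x\in O_{A\res m}$ for all large $m$.
\end{enumerate}
Also, $O_\sigma$ covers $\X$ at $\sigma\cat s$ for far $s\in[B^{q_1}]_k$. For each $\sigma$, apply Lemma \ref{cover}(b) at $\sigma$ with the cover $U_\sigma$, and at $\sigma\cat s$, for one sufficiently far $s$, with the cover $O_\sigma$. By fusion we get $q_2\le q_1$ such that $O_\sigma$ and $U_\sigma$ agree on $J^{q_2}$ for all $\sigma$.

Thus $O_{\sigma\cat s}$ agrees with $O_\sigma$ on $J^{q_2}$ for far $s\in[B^{q_2}]_k$. Thin $B^{q_2}$ using the integers which witness this. Then for every $\sigma$ there is $j$ such that, for all $A\in[\sigma,B^{q_2}/j]$ and $m\ge|\sigma|$, the sets $O_{A\res m}$ and $O_\sigma$ agree on $J^{q_2}$. In view of (ii), $q_2$ decides $\E$ by means of the sets $O_\sigma$.

Finally, suppose that $q'\le q$ decides $\D\supseteq\X$ by means of clopen sets $D_\sigma$. Then $D_\sigma$ covers $\X$ at $\sigma$. Lemma \ref{cover}(b) and fusion give $q''\le q'$ with $O_\sigma\cap J^{q''}\subseteq D_\sigma$ for all $\sigma$. After thinning $B^{q''}$, a point $(A,x)\in\cR(q'')$ lies in $\D$ exactly when $x\in D_{A\res m}$ for all large $m$. Hence $\E\cap\cR(q'')\subseteq\D$.
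\end{proof}

We call the $\E_i$ \emph{envelopes} of the $\X_i$.

\begin{thm}\label{souslin}
Every Souslin measurable subset of $\fin_k^{[\infty]}\times Y$ is Ramsey.
\end{thm}
\begin{proof}
The Ramsey sets form a field. Suppose that $p$ decides each of the sets $\D_i$, $i<\omega$, and take an envelope $\E$ of $\bigcap_i\D_i$ with its condition $q\le p$. Lemma \ref{envelope} and fusion give $q'\le q$ with $\E\cap\cR(q')\subseteq\bigcap_i\D_i$. So $q'$ decides $\bigcap_i\D_i$. By taking complements, deciding $\bigcup_i\D_i$ is also dense below $p$. In particular, open sets are Ramsey.

Now let $(\X_\tau)_{\tau\in\omega^{<\omega}}$ be Ramsey sets and put
$$\X^\tau=\bigcup_{\tau\subseteq y\in\omega^\omega}\ \bigcap_{n<\omega}\X_{y\res n}.$$
We must show that $\X^\emptyset$ is Ramsey. Below a given condition, pass first to one which decides every $\X_\tau$, next to one which provides envelopes $\E_\tau$ of the sets $\X^\tau$, and then to one which decides every $\bigcup_i\E_{\tau\cat i}$. This last condition decides all the sets $\X_\tau\cap\bigcup_i\E_{\tau\cat i}\supseteq\X^\tau$. By Lemma \ref{envelope} and fusion, there is $q$ below it such that
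$$\E_\tau\cap\cR(q)\subseteq\X_\tau\cap\bigcup_i\E_{\tau\cat i}\quad\text{for all }\tau.$$
For any point of $\E_\emptyset\cap\cR(q)$, these inclusions produce a branch $y$ such that the point lies in every $\X_{y\res n}$. So $\E_\emptyset$ and $\X^\emptyset$ agree on $\cR(q)$, and $q$ decides $\X^\emptyset$.
\end{proof}

\begin{cor}\label{canon}
For every $B_0\in\fin_k^{[\infty]}$ and every finite Souslin measurable colouring $c$ of $\fin_k^{[\infty]}\times Y$, there are $B\le B_0$, a box $J$ with $\gamma(J)\le\Gamma$ and $\gamma_0(J)=0$, and a continuous map $h$ on $J$, such that $c(A,x)=h(x)$ on $[B]_k^{[\infty]}\times J$.
\end{cor}
\begin{proof}
Let $\theta_0=0$ and $\theta_n=\Gamma_n$ for $n\ge1$. Take $q\le(B_0,Y,\theta)$ which decides all the colour classes. Use $\sigma=\emptyset$, and let $J=J^q$ and $B=B^q/j$ for a large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
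Apply Corollary \ref{canon}, and then make $h$ constant by Lemma \ref{read} with $j=1$ and $\ell_1=0$. The resulting box has cost at most $\log r$ at $0$, and at most $\Gamma_n+N_n\log r\le2\Gamma_n\log r$ at $n\ge1$. So we can take $d_0=1$ and $d_n=2\Gamma_n$ for $n\ge1$. In the case of measures, $d_n=C_n|Y_{n-1}|$ with $C_n=2N_{n-1}K_n^n$, which depends only on $|Y_0|,\dots,|Y_{n-2}|$.
\end{proof}

\section{The optimal rate of growth}

In this section we prove Theorem \ref{sharp}, whose notation we keep. Put $X=\prod_in_i$.

\subsection{Sufficiency}

We need a form of the box theorem of Erd\H os \cite{E}; see also \cite{TT}.

\begin{lem}\label{erdos}
Let $0<\varep\le1$ and $l\le l'$. Let $X_i$ be finite sets with $|X_i|\ge m_i(4/\varep)^{M_i/M_l}$ for $l\le i<l'$. Then every subset of $\prod_{l\le i<l'}X_i$ of density at least $\varep$ contains a product $\prod_{l\le i<l'}H_i$ with $|H_i|=m_i$.
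\end{lem}
\begin{proof}
We use induction on $l'-l$, the case of the empty product being trivial. Let $S$ be the given set, $m=m_l$ and $n=|X_l|$. If the section of $S$ over $y\in\prod_{l<i<l'}X_i$ has density $\alpha$ in $X_l$, then a random $m$-element set $H\subseteq X_l$ lies in it with probability at least $\max\{\alpha-m/n,0\}^m$. By convexity, for some $H$ the set $\{y:H\times\{y\}\subseteq S\}$ has density at least $\varep'=(\varep/2)^m$. Since $4/\varep'\le(4/\varep)^m$, the inductive hypothesis applies to this set.
\end{proof}

\begin{lem}\label{group}
If (b) of Theorem \ref{sharp} holds, there are $0=l_0<l_1<\cdots$ and non-empty sets $Y_n\subseteq\prod_{l_n\le i<l_{n+1}}n_i$ with the following property. Let $d_n$ be the numbers which Theorem \ref{main} provides for the uniform measures on the $Y_n$. Then every subset of $Y_n$ of density at least $r^{-d_n}$ contains a product $\prod_{l_n\le i<l_{n+1}}H_i$ with $|H_i|=m_i$.
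\end{lem}
\begin{proof}
We let $Y_n$ be the product of the sets $m_i2^{\lambda_{l_n}M_i}\subseteq n_i$ over $l_n\le i<l_{n+1}$. By Lemma \ref{erdos}, it suffices to arrange that
\begin{equation}\label{need}
\lambda_{l_n}M_{l_n}\ge2+d_n\log r.
\end{equation}
For $n=0$ this is the assumption on $\lambda_0$. Suppose $l_0,\dots,l_n$ have been chosen. Then $Y_0,\dots,Y_{n-1}$ are determined, and hence so is $C_{n+1}$. If we put $l_{n+1}=l$, then $|Y_n|\le M_l2^{2\lambda_{l_n}M_{l-1}}$, because $\sum_{i<l}M_i\le2M_{l-1}$. So \eqref{need} holds for $n+1$ as soon as
$$\lambda_l\ge(2+C_{n+1}\log r)\,2^{2\lambda_{l_n}M_{l-1}}.$$
By (b), there are arbitrarily large such $l$.
\end{proof}

To prove that (b) implies (a), restrict the colouring to $\fin_k^{[\infty]}\times\prod_nY_n$, where $\prod_nY_n$ is viewed as a subset of $X$. Then apply Theorem \ref{main} and Lemma \ref{group}.

\subsection{Necessity}

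Assume now that (b) fails, and fix a positive integer $\kappa$ with $\lambda_{i+1}\le2^{\kappa M_i}$ for all $i$. The plan is to force every homogeneous product into a very sparse random set, and then to colour that set so as to spoil the product.

Let $1\le i\le L$. An \emph{$i$-slice} of $X_{<L}$ is a set $X_{<i}\times\{y\}$ with $y\in\prod_{i\le j<L}n_j$. An \emph{$i$-face} is a subset of an $i$-slice of the form $\prod_{j<i}H_j\times\{y\}$ with $|H_j|=m_j$; it has $M_i$ points. Let $0<\varep\le1$. Call a non-empty $S\subseteq X_{<L}$ \emph{$\varep$-full} if, for every $i$-slice $\Sigma$ meeting $S$ $(1\le i\le L)$, the set $S\cap\Sigma$ contains at least $\varep2^{(\kappa+3)M_i}$ $i$-faces. Call a set \emph{$\varep$-sparse} if it has no $\varep$-full subset.

\begin{lem}\label{random}
For each $0<\varep\le1$ there is $\pi(\varep)>0$ with the following property. If the points of $X_{<L}$ are put into a set $R$ independently, each with probability at most $\pi(\varep)$, then the probability that $R$ is not $\varep$-sparse tends to $0$ uniformly as $L\to\infty$.
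\end{lem}
\begin{proof}
Since $(m_j)$ is non-decreasing, an $i$-face has a subset of size $m=m_{i-1}$ which projects onto each of its sides, and this subset determines the face. So a set $S\subseteq X_{<i}$ contains at most $\binom{|S|}{m}\le(e|S|/m)^m$ $i$-faces. It follows that an $\varep$-full subset of $X_{<i}$ has size at least
$$\rho_i=\varep\,m_{i-1}2^{(\kappa+1)M_{i-1}}.$$
Put $\rho_0=1$ and $\delta_i=\ln(2en_i/m_i)/\rho_i$. For $i\ge1$,
$$\delta_i\le3\lambda_iM_i/\rho_i\le3\varep^{-1}M_{i-1}2^{-M_{i-1}}.$$
So the sums $\alpha_L=\sum_{i<L}\delta_i$ increase to a finite limit $\alpha$.

Let $w_L(\xi)=\sum_Se^{-\xi|S|}$, summed over the $\varep$-full subsets of $X_{<L}$. We claim that $w_L(\alpha_L)\le1$. This holds for $L=0$, since $X_{<0}$ is a single point. If it holds for $L$, then $w_L(\alpha_{L+1})\le e^{-\delta_L\rho_L}=m_L/(2en_L)$. An $\varep$-full subset of $X_{<L+1}$ has at least $m_L$ non-empty sections over the last coordinate, and each of them is $\varep$-full in $X_{<L}$. Therefore
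$$w_{L+1}(\alpha_{L+1})\le\sum_{d\ge m_L}\binom{n_L}{d}\Big(\frac{m_L}{2en_L}\Big)^d\le\sum_{d\ge1}2^{-d}=1.$$
This proves the claim. With $\pi(\varep)=e^{-\alpha-1}$, the expected number of $\varep$-full subsets of $R$ is at most $w_L(\alpha+1)\le e^{-\rho_L}$, which tends to $0$.
\end{proof}

An $\varep$-sparse set $R\subseteq X_{<L}$ can be partitioned into \emph{pieces} as follows. While the remaining set $S$ is non-empty, choose an $i$-slice $\Sigma$ meeting $S$ such that $S\cap\Sigma$ contains fewer than $\varep2^{(\kappa+3)M_i}$ $i$-faces. Remove $S\cap\Sigma$ as a piece \emph{of dimension $i$}, and call the $i$-faces contained in it \emph{critical}. Every $L$-face contained in $R$ includes a critical face, namely its intersection with the first piece that it meets.

We identify $\fin_1$ with the family of non-empty finite subsets of $\omega$. Put $D=2(\kappa+3)$ and $\varep_j=2^{-jD-j-4}$.

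\begin{lem}\label{Rs}
There are $1\le L_0<L_1<\cdots$ and sets $R_s\subseteq X_{<L_{\max s}}$ $(s\in\fin_1)$ such that:
\begin{enumerate}[(a)]
\item $R_s$ is $\varep_{\min s}$-sparse;
\item for all $x\in X$ and $B\in\fin_1^{[\infty]}$ there is $s\in[B]_1$ with $x\res L_{\max s}\in R_s$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose positive integers $Q_j$ with $\sum_{j\ge i}1/Q_j\le\pi(\varep_i)$ for all $i$. By recursion on $n$ we choose $L_n$ and maps $h_{j,n}:X_{<L_n}\to\mathbb Z/Q_j\mathbb Z$ for $j<n$. When $\max s=n$, we put
$$R_s=\Big\{x\in X_{<L_n}:\sum_{i\in s,\ i>j}h_{j,i}(x\res L_i)=0\text{ for some }j\in s\setminus\{n\}\Big\}.$$
At stage $n$, choose the maps $h_{j,n}$ uniformly at random. For each of the $2^n$ sets $s$ with maximum $n$, points then belong to $R_s$ independently, with probability at most $\pi(\varep_{\min s})$. By Lemma \ref{random}, if $L_n$ is large enough then some choice satisfies (a) for all these $s$.

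For (b), let $j=\max b_0$. Among any $Q_j$ elements of $\mathbb Z/Q_j\mathbb Z$, some non-empty subfamily has sum $0$. So there is $u\in[B/1]_1$ with $\sum_{i\in u}h_{j,i}(x\res L_i)=0$. Take $s=b_0\cup u$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{sharp}]
We construct the $3$-colouring in the last assertion, and then a $2$-colouring which refutes (a). We may assume $k=1$, since both colourings can be composed with the map $s\mapsto s^{-1}\{k\}$ from $\fin_k$ to $\fin_1$. Fix a partition of each $R_s$ into pieces. Sets and functions on $X_{<L}$ are applied to points of $X$ by restriction.

\emph{Three colours, one block.} Fix $n$, and consider the following finite hypergraph. Its vertices are the $(s,x)$ with $\max s=n$ and $x\in X_{<L_n}$. Its edges are the sets
$$E=\{t\cup u:t\in\tau\}\times F,$$
where $\max u=n$, $\tau$ is a family of $D$ subsets of $\{0,\dots,\min u-1\}$, and $F$ is a critical face of $R_u$. If $F$ is an $i$-face then $|E|=DM_i$. Put $\xi_E=2^{1-|E|/2}$. For edges through a given vertex $(s,x)$, the value $j=\min u$ determines $u$, and then $x$ determines the piece of $R_u$ containing $F$ and its dimension $i$. Hence
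$$\sum_{E\ni(s,x)}\xi_E\le\sum_j2^{jD}\cdot\varep_j2^{(\kappa+3)M_i}\cdot2^{1-DM_i/2}\le\sum_{j\ge0}2^{-j-3}=\frac14.$$
A uniformly random $2$-colouring of the vertices is constant on $E$ with probability
$$2^{1-|E|}\le\xi_E\,(3/4)^{|E|}\le\xi_E\prod_{E'\cap E\ne\emptyset}(1-\xi_{E'}),$$
and this event is independent of the colours outside $E$. These inequalities are the hypothesis of the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}, which asserts that with positive probability none of the events occurs. So there is a $2$-colouring $\psi_n$ of the vertices with no monochromatic edge.

Define $c(s,x)=\psi_{\max s}(s,x)$ if $x\in R_s$, and $c(s,x)=2$ otherwise. This colouring is continuous. Suppose it is constant on $[B]_1\times H$, where $H=\prod_iH_i$ and $|H_i|=m_i$. By Lemma \ref{Rs}(b), its value is not $2$. Put $u=b_D$ and $n=\max u$. Then $H_{<L_n}\subseteq R_u$, so $H_{<L_n}$ includes a critical face $F$ of $R_u$. The edge $\{b_j\cup u:j<D\}\times F$ is monochromatic for $\psi_n$, a contradiction.

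\emph{Two colours, two blocks.} Let $Q=2^{\kappa+3}$. For each $u\in\fin_1$ choose maps $g_{l,u}:R_u\to\mathbb Z/Q\mathbb Z$, for $l<\min u$, such that no sum $\sum_{l\in t}g_{l,u}$ with $\emptyset\ne t<u$ vanishes identically on a critical face of $R_u$. This can be done separately on each piece: if $j=\min u$ and the piece has dimension $i$, a random choice fails with probability at most $2^j\varep_j2^{(\kappa+3)M_i}Q^{-M_i}<1$.

For $A=(a_i)\in\fin_1^{[\infty]}$, put $c(A,x)=1$ if $x\in R_{a_1}$ and $\sum_{l\in a_0}g_{l,a_1}(x)=0$, and put $c(A,x)=0$ otherwise. This colouring is continuous. Let $B$ and $H=\prod_iH_i$, with $|H_i|=m_i$, be given. Either some $x\in H$ lies outside $R_{b_1}$, or the restriction of $H$ includes a critical face of $R_{b_1}$. In both cases $c(B,x)=0$ for some $x\in H$. On the other hand, given $x\in H$, Lemma \ref{Rs}(b) yields $a_1\in[B/Q]_1$ with $x\in R_{a_1}$. Some non-empty union $a_0$ of sets among $b_0,\dots,b_{Q-1}$ satisfies $\sum_{l\in a_0}g_{l,a_1}(x)=0$. Any $A\le B$ beginning with $a_0,a_1$ has $c(A,x)=1$. So (a) fails.
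\end{proof}

\section{The $\fin_{\pm k}^{[\infty]}$ theorem and oscillation stability}

Let $\fin_{\pm k}$ be the set of finitely supported maps $s:\omega\to\mathbb Z$ with $\|s\|_\infty=k$. The tetris operation now moves each non-zero value one step towards $0$. For a block sequence $B=(b_i)$ in $\fin_{\pm k}$, let $[B]_{\pm k}$ be the set of finite sums $\sum_i\pm T^{j_i}b_i$ in which some $j_i$ is $0$. The sets $\fin_{\pm k}^{[\infty]}$ and $[B]_{\pm k}^{[\infty]}$ are defined as before.

We reduce the signed case to the unsigned one by means of the operation $-T$. This device is known; see \cite{Kan,O,Ka}. For $s\in\fin_{\le k}$ put $(\Psi s)(n)=(-1)^{k-s(n)}s(n)$. Then $\Psi$ preserves supports and disjointly supported sums, and $\Psi T=-T\Psi$.

\begin{lem}\label{sign}
Let $G=(g_i)\in\fin_k^{[\infty]}$ and $B=(\Psi g_{2i}-\Psi g_{2i+1})_i$. For every $u\in[B]_{\pm k}$ there is $\hat u\in[G]_k$ with $\supp\hat u\subseteq\supp u$ and $\|u-\Psi\hat u\|_\infty\le1$.
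\end{lem}
\begin{proof}
We can write $u=\sum_i\varep_iT^{j_i}\Psi g_i$ with $\varep_i=\pm1$, where $\varep_i=1$ and $j_i=0$ for at least one $i$. Choose $j_i'\in\{j_i,j_i+1\}$ with $(-1)^{j_i'}=\varep_i$, and put $\hat u=\sum_iT^{j_i'}g_i$. Then $\hat u\in[G]_k$ and $\Psi\hat u=\sum_i\varep_iT^{j_i'}\Psi g_i$.
\end{proof}

In the next two results $Y_n$, $\mu_n$ and $d_n$ are as in Theorem \ref{main}. By Lemma \ref{group}, both results also hold for subproducts $\prod_iH_i\subseteq\prod_in_i$ with $|H_i|=m_i$, whenever (b) of Theorem \ref{sharp} is satisfied. As in the introduction, they therefore hold for products of perfect sets, which is the setting of \cite{Ka}.

\begin{thm}
For every $r\ge2$ and every Souslin measurable $c:\fin_{\pm k}^{[\infty]}\times Y\to r$ there are $B\in\fin_{\pm k}^{[\infty]}$, a box $J$ with $\mu_n(J_n)\ge r^{-d_n}$ for all $n$, and $j<r$ with the following property. For each $(a_i)\in[B]_{\pm k}^{[\infty]}$ there is $\widetilde A=(\widetilde a_i)\in\fin_{\pm k}^{[\infty]}$ such that
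$$\sup_i\|a_i-\widetilde a_i\|_\infty\le1\quad\text{and}\quad c(\widetilde A,x)=j\text{ for all }x\in J.$$
\end{thm}
\begin{proof}
Apply Theorem \ref{main} to the colouring $(A,x)\mapsto c(\Psi A,x)$ of $\fin_k^{[\infty]}\times Y$. It takes a constant value $j$ on some $[G]_k^{[\infty]}\times J$. Let $B$ be as in Lemma \ref{sign}, and put $\widetilde a_i=\Psi\hat a_i$. The inclusion of supports ensures that $(\hat a_i)$ is a block subsequence of $G$.
\end{proof}

Our last result concerns the unit sphere $S_{c_0}$ of the real Banach space $c_0$.

\begin{thm}
Let $f_x:S_{c_0}\to\mathbb R$ $(x\in Y)$ be uniformly bounded and uniformly equicontinuous, and suppose that $x\mapsto f_x(v)$ is Borel for each $v$. For every $\varep>0$ there are an infinite-dimensional subspace $E$ of $c_0$ and a box $J$ with $\mu_n(J_n)\ge2^{-d_n}$ for all $n$, such that every $f_x$ with $x\in J$ has oscillation at most $\varep$ on the unit sphere of $E$.
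\end{thm}
\begin{proof}
We use the discretization of Gowers \cite{G}. Choose $0<\delta<1$ such that $\|v-v'\|\le3\delta$ implies $|f_x(v)-f_x(v')|\le\varep/3$ for all $x$. Put $\tau=1-\delta$, and take $k$ with $\tau^{k-1}\le\delta$. For finitely supported $s:\omega\to\{-k,\dots,k\}$ let $\varphi(s)(n)=\sgn(s(n))\,\tau^{k-|s(n)|}$. Then $\|\varphi(s)-\varphi(s')\|\le\delta$ whenever $\|s-s'\|_\infty\le1$, and $\|\varphi(T^js)-\tau^j\varphi(s)\|\le\delta$ for all $j$.

Cover the values of all the $f_x$ by finitely many disjoint intervals of length $\varep/3$. Colour $(A,x)\in\fin_k^{[\infty]}\times Y$ by the interval containing $f_x(\varphi(\Psi a_0))$, where $a_0$ is the first term of $A$. Corollary \ref{canon} gives $G$ and a box $J$ with $\mu_n(J_n)\ge2^{-d_n}$ such that, for each $x\in J$, the function $f_x$ has oscillation at most $\varep/3$ on $V=\{\varphi(\Psi s):s\in[G]_k\}$.

Let $B=(b_i)$ be as in Lemma \ref{sign}, and let $E$ be the linear span of the vectors $\varphi(b_i)$. A unit vector $v=\sum_i\alpha_i\varphi(b_i)$ has $\max_i|\alpha_i|=1$. Choose $j_i\le k$ with $\big||\alpha_i|-\tau^{j_i}\big|\le\delta$, taking $j_i=0$ when $|\alpha_i|=1$. Then $u=\sum_i\sgn(\alpha_i)T^{j_i}b_i$ lies in $[B]_{\pm k}$, and $\|v-\varphi(u)\|\le2\delta$. So $v$ is within $3\delta$ of $\varphi(\Psi\hat u)\in V$, and the result follows.
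\end{proof}

The corresponding statement in \cite{Ka} carries no measurability hypothesis, but one is needed. There are only continuum many pairs consisting of a closed infinite-dimensional subspace $E$ and a product $P$ of perfect sets, so we can assign distinct points $x\in P$ to these pairs. Let $f_x$ be the distance to a fixed unit vector of the corresponding $E$, and let $f_x=0$ for unassigned $x$. Then every pair $(E,P)$ has some $x\in P$ for which $f_x$ has oscillation $2$ on the unit sphere of $E$.

\end{document}
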